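# Sharp constants in the low-diameter Nash-Williams–Tutte theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Lin, Tsai and Wu proved that a simple $n$-vertex graph of minimum degree $\delta$ with $k$ edge-disjoint spanning trees has $k$ such trees, each of diameter $O(n/\delta)$ and with $O(n\ln(\delta+1)/\delta)$ internal vertices. We determine the optimal constant in the second bound while keeping the first. As $\delta\to\infty$ with $\delta/k$ fixed, this constant is $\delta/k$ if $\delta\le 2k$, and $1$ if $\delta>2k$. For $k\le\delta/\ln^5\delta$ we simultaneously obtain the optimal diameter constant $3$. We also reduce the expected running time from $\tilde O(n^5)$ to $\tilde O(n^3)$.

## 1. Results

All graphs are simple. A *$k$-packing* is a family of $k$ edge-disjoint spanning trees. By the Nash-Williams–Tutte theorem, one exists exactly when every partition of the vertices into $r$ parts has at least $k(r-1)$ crossing edges. A vertex of a tree is *internal* if its degree is at least two.

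**Previous results.** For a single spanning tree the optimal constants are known. Caro, West and Yuster [4] obtained $(1+o(1))n\ln\delta/\delta$ internal vertices. Alon showed that this is optimal [1] and refined the error term [2]. The results of Erdős, Pach, Pollack and Tuza [5] give the optimal diameter $3n/(\delta+1)+O(1)$.

For $k$-packings, Hasunuma [6] obtained diameter $O(kn/\delta)$. The best previous result is that of Lee, Lin, Tsai and Wu [8]. It gives diameter $O(n/\delta)$ and $O(n\ln(\delta+1)/\delta)$ internal vertices in every tree, with unspecified absolute constants, in expected time $\tilde O(n^5)$.

**Theorem 1.** There is an absolute constant $C$ such that the following holds for every $\varepsilon\in(0,1]$ and $\delta\ge\delta_0(\varepsilon)$. Let $G$ have $n$ vertices, minimum degree $\delta$ and a $k$-packing. Then $G$ has a $k$-packing in which every tree has diameter at most $Cn/\delta$ and satisfies:

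- **(a)** if $\delta<(2+\varepsilon)k$, it has at most $(1+\varepsilon)\,n\ln k/k$ internal vertices;
- **(b)** if $\delta\ge(2+\varepsilon)k$, it has at most $(1+\varepsilon)\,n\ln\delta/\delta$ internal vertices;
- **(c)** if $k\le\delta/\ln^5\delta$, it satisfies (b) and has diameter at most $(3+\varepsilon)n/\delta+9$.

For fixed $\varepsilon$, such a packing can be found in expected time $\tilde O(n^3)$.

For bounded $\delta$ every packing satisfies the bounds of [8], so Theorem 1 contains the main theorem of [8]. The leading constants in (a), (b) and (c) are best possible in the following sense.

**Theorem 2.** Fix $\varepsilon>0$, and let $\delta$ be large.

- **(i)** If $k\le\delta\le2k$, some graph of minimum degree $\delta$ has a $k$-packing, but every tree of every $k$-packing has at least $(1-\varepsilon)n\ln k/k$ internal vertices.
- **(ii)** If $\delta\ge2k$, some $\delta$-regular graph has a $k$-packing, but every spanning tree has at least $(1-\varepsilon)n\ln\delta/\delta$ internal vertices.
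- **(iii)** The constant $3$ in (c) cannot be lowered, and it does not extend to all $k$. For every large $k$, some graph with $(2-\varepsilon)k\le\delta\le2k$ has a $k$-packing, but every tree of every $k$-packing has diameter at least $(4-\varepsilon)n/\delta$.

In particular, the best bound on internal vertices that holds for all $k$ is
$$(2+o(1))\,\frac{n\ln\delta}{\delta},$$
twice the bound for one tree. The constant jumps from $2$ to $1$ as $\delta/k$ passes $2$. We do not determine it in the window $2k<\delta<(2+o(1))k$, nor do we determine the best diameter constant outside the range of (c).

The method of lending leaf edges and restoring them by matchings comes from [8]. We use one lemma of [8] without proof, Lemma 3(i) below. A local switch replaces the weighted matroid intersection argument of [8].

## 2. Tools

We may assume that $\varepsilon$ is small and prove the bounds with $O(\varepsilon)$ in place of $\varepsilon$; part (a) is proved for all $\delta\le3k$. Constants in $O(\cdot)$ are absolute unless subscripted.

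Put $\ell=\ln k$ in Sections 3–4 and $\ell=\ln\delta$ in Sections 5–6. It is always large. A probability is *negligible* if it is $e^{-\omega(\ell)}$. If each vertex has some defect with negligible probability, then by Markov's inequality the proportion of defective vertices is below $e^{-2\ell}$, except with negligible probability.

A *$p$-sample* contains each vertex independently with probability $p$. An edge at $v$ *ends in* $A$ if its other end lies in $A$. A $k$-packing on $n\ge2$ vertices forces $n\ge2k$.

Besides Chernoff bounds we use the following standard estimate. Suppose that events in a sequence have conditional probabilities, given the past, at most fixed numbers $p_i$ with $\sum p_i\le\mu$. Then
$$\Pr[\text{at least } t \text{ events occur}]\le(e\mu/t)^t. \tag{1}$$

*Reserves* for a tree $T$ are pairwise disjoint sets $R_v$ of edges at $v$, disjoint from $E(T)$. A *trade* redistributes the edges of the tree and the reserves into a tree on $V(T)$ and new reserves of the same sizes.

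**Lemma 3 ([8]).** Let $A,B\subseteq V(T)$, and let $d\ge2$ be an integer. Suppose that for every $v\in V(T)\setminus B$, at least $d$ edges of $R_v$ end in $A$. Put $z=|B|+|A|/d$.

(i) Some trade gives a tree of diameter $O(z)$ with at most $2z$ internal vertices outside $A\cup B$. It can be found in time $O(d|V(T)|^3)$.

(ii) Some trade gives a tree containing a spanning forest $F$ with at most $z$ components, in which the vertices outside $A$ have degree at most one and those of $B\setminus A$ are isolated. It can be found in time $O(n^2)$.

*Proof.* Part (i) is [8, Lemma 4.1], with the running time from [8, Section 4.4]. Part (ii) is the first half of its proof, which we repeat.

Start with the edgeless forest on $A\cup B$ and consider each $v\in A\setminus B$ in turn. If an edge of $R_v$ ends in $A$ outside the current component of $v$, make it the parent edge of $v$. Otherwise $v$ stays a root, and its component contains at least $d$ vertices of $A$. Then give every vertex outside $A\cup B$ a parent edge from its reserve that ends in $A$. This defines $F$.

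Insert the edges of $F$ into $T$, parents before children. After adding the parent edge of $v$, move the other edge at $v$ on the resulting cycle to $R_v$. The child edges at $v$ have not yet been inserted, so no edge of $F$ is removed. ∎

**Lemma 4.** Let $\beta>0$ be fixed and $m=e^\ell$. Form a random bipartite graph with edge probability $\ell^4/m$ between sets $X_0$ and $Y_0$, where $|X_0|\le m^2$ and $|Y_0|\ge\beta m$. Except with negligible probability, every $X\subseteq X_0$ has at least $\min(\ell^3|X|,\,0.9|Y_0|)$ neighbours.

*Proof.* It suffices to consider $y=|X|\le\lceil|Y_0|/\ell^3\rceil$. The number of neighbours is binomial. Its mean is at least $0.3\beta y\ell^4$ if $y\ell^4\le3m$, and at least $0.95|Y_0|$ otherwise. In both cases the failure probability is $e^{-\Omega(y\ell^3)}$. There are at most $m^{2y}$ sets of size $y$. ∎

Exchanges of the next kind are used for degree balancing in [7].

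**Lemma 5 (switch).** Suppose that $v$ has degree two in each of two edge-disjoint spanning trees $T,T'$. Then swapping one or both edges of $T$ at $v$ with equally many edges of $T'$ at $v$ gives two spanning trees, for a suitable choice of edges.

*Proof.* Let $v$ have neighbours $a,b$ in $T$ and $c,d$ in $T'$. If $T-v$ separates $c$ from $d$ and $T'-v$ separates $a$ from $b$, swap both pairs. Otherwise, by symmetry, $c$ and $d$ lie in the component of $T-v$ containing $a$. We may also assume that $a$ lies in the component of $T'-v$ containing $c$. Swap $va$ and $vc$. ∎

## 3. Packings with small spines

A *spine* of a tree is a subtree $S$ of internal vertices such that every internal vertex lies in $S$ or is adjacent to $S$ in the tree. The *parent* of a vertex outside $S$ is its neighbour towards $S$.

**Proposition 6.** For large $k$, the edges of any $k$-packing can be repartitioned into spanning trees $T_1,\dots,T_k$ such that:

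- **(Q1)** each $T_i$ has diameter $O(n/k)$, has $O(n\ell^4/k)$ internal vertices, and has a spine $S_i$ with $O(n\ln\ell/k)$ vertices;
- **(Q2)** all but $O(n\sqrt\ell/k)$ vertices are internal in at most $k/\sqrt\ell$ trees.

In this section, neighbourhoods $N(v)$ refer to the union of the trees.

### 3.1 Passes

A *pass* takes a packing and a set $H$ such that every vertex outside $H$ is a leaf in at least $k/100$ trees. It has a parameter $p\le\ell^2/k$ and three steps.

**Step 1: detach.** Take independent $(\ell^4/k)$-samples $C_1,\dots,C_k$. For $v\notin H$, let $J_v$ be the set of indices $j$ such that $v$ is a leaf of $T_j$ and $v\notin C_j$. Put the first $\lceil|J_v|/2\rceil$ of the corresponding leaf edges in $P_v$, and the rest in $R_v$.

Call $v$ *good* if $v\notin H$, $|N(v)|\le k^2$, neither $v$ nor any neighbour lies in more than $2\ell^4$ sets $C_j$, and:

- **(E1)** for each $Y\subseteq J_v$, at least $\min(\ell^3|Y|,0.9|P_v|)$ edges of $P_v$ end in $\bigcup_{j\in Y}C_j$;
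- **(E2)** each $X\subseteq N(v)$ meets $C_j$ for at least $\min(\ell^3|X|,0.9|J_v|)$ indices $j\in J_v$.

Fewer than $2n/k$ vertices have degree above $k^2$. For any other $v\notin H$, first expose which sets $C_j$ contain $v$. Chernoff's bound and Lemma 4 then show that $v$ fails to be good with negligible probability. We may therefore assume that:

- at most $3n/k$ vertices outside $H$ are not good;
- at most $n/k$ vertices lie in more than $2\ell^4$ sets $C_j$;
- $3\le|C_j|\le2n\ell^4/k$ for all $j$.

Put $J_v=P_v=R_v=\emptyset$ if $v$ is not good. Let $K_j$ be the tree obtained from $T_j$ by deleting all $v$ with $j\in J_v$. It contains $C_j\cup H$.

**Step 2: trade.** Put $t=\lceil20\ell^2\rceil$. For $i=1,\dots,k$ we choose a set $A_i$. A vertex is *retired* once it belongs to $t$ of the sets chosen so far. Let $A_i$ be a $p$-sample of the unretired vertices, conditioned on an event of probability at least $1/2$ specified below.

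Attach each $v\in A_i\setminus V(K_i)$ to $K_i$ by an edge of $P_v$ ending in $C_i$. Delete this edge from $P_v$, and delete $i$ from $J_v$. The edge exists by (E1), since $t<\ell^3$. Then apply a trade, also specified below, to $K_i$ and the reserves $R_v$.

By (1), a given vertex retires with negligible probability. If more than $n/k$ good vertices ever have a retired neighbour, which also has negligible probability, restart the pass. Let $H^+$ be the current set of vertices that are not good or have a retired neighbour. Then $H\subseteq H^+$ and $|H^+\setminus H|\le4n/k$.

Put $d=\lfloor pk/500\rfloor$. Call $v\notin H^+$ *missed* if fewer than $d$ edges of $R_v$ end in $A_i$. Since $|R_v|\ge k/250$, before conditioning we have
$$\Pr[v\text{ is missed}]\le e^{-pk/2000}. \tag{2}$$

**Step 3: reattach.** For good $v$ we still have $|P_v\cup R_v|=|J_v|$. Say that an edge *suits* $j$ if it ends in $C_j$. We check Hall's condition for a nonempty $Y\subseteq J_v$. Let $r$ be the initial size of $J_v$.

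If $|Y|\le r/4$, then (E1) leaves at least $\min(\ell^3|Y|,0.45r)-t\ge|Y|$ suitable edges.

Otherwise let $X$ be the set of ends of those edges in $P_v\cup R_v$ that suit no index of $Y$. By (E2), $\ell^3|X|\le r-|Y|\le|J_v|+t-|Y|$. If $X\ne\emptyset$, this gives $|X|\le\ell^3|X|-t\le|J_v|-|Y|$. So again at least $|Y|$ edges are suitable.

Using a perfect matching at each good $v$, attach $v$ as a leaf to $C_j$ for every $j\in J_v$. This gives a new $k$-packing.

Write $Q_j=A_j\cup C_j$. All but $n/k$ vertices, including all good ones, lie in at most $3\ell^4$ sets $Q_j$. A good vertex stops being a leaf of $T_j$ only if it lies in $Q_j$.

**Flattening passes.** Take $p=\ell^2/k$. Condition on $|A_i|\le4pn$ and on at most $n/k$ vertices being missed; by (2) and Markov's inequality this has probability at least $1/2$. Use Lemma 3(ii) with $A=A_i$, letting $B$ consist of the vertices of $K_i$ that are missed or in $H^+$.

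Add the edges attached in Step 3 to the resulting forest. Then the new $T_i$ contains a spanning forest $F_i$ with the following property.

**(F)** Vertices outside $Q_i$ have degree at most one in $F_i$. Those of $H\setminus Q_i$ are isolated. There are at most $b_i=|H\cap Q_i|+C_0n/k$ other components, where $C_0$ is an absolute constant.

### 3.2 Shrinking $H$

Suppose that $h=|H|\ge C_1n/k$, where $C_1$ is a large absolute constant, and run a flattening pass. Then $\sum_i b_i\le3\ell^4h+O(n)$.

Let $\lambda_i$ be the number of leaves of $T_i$ in $H$, and put $m_i=\lambda_i+b_i$. Call a vertex *$i$-plain* if it lies in $H\setminus Q_i$ and has degree two in $T_i$.

Contract the components of $F_i$ in $T_i$. The resulting tree has at most $m_i$ leaves, hence at most $m_i$ nodes of degree at least three. So it has at most $2m_i$ nodes that are not $i$-plain. Their degrees sum to at most $4m_i$, because all other nodes have degree two. Consequently:

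- at most $3m_i$ vertices of $H$ are not $i$-plain;
- at most $4m_i$ $i$-plain vertices have a $T_i$-neighbour that is not $i$-plain.

Form $\lfloor k/2\rfloor$ disjoint pairs of indices. For a pair $i,j$, put $m=m_i+m_j$. Call $v$ a *site* if $v$ and all its neighbours in $T_i\cup T_j$ are both $i$-plain and $j$-plain.

The two bounds above exclude at most $3m+4m$ vertices of $H$. At most $6m$ more have a $T_i$-neighbour that is $i$-plain but not $j$-plain, or the same with $i$ and $j$ interchanged. Thus there are at least $h-13m$ sites.

Each site has at most $17$ vertices within distance two in $T_i\cup T_j$. So we can choose at least $(h-13m)/17$ sites with disjoint closed neighbourhoods. Apply Lemma 5 at each. The four neighbours of a site are distinct and have degree two in both trees. Hence each switch creates a leaf in $H$ and destroys none. The number of leaves of $T_i$ and $T_j$ in $H$ becomes at least
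$$\lambda_i+\lambda_j+\frac{h-13m}{17}\ \ge\ \frac{h-13b_i-13b_j}{17}.$$

The sum over all pairs is at least $kh/40$. Therefore at least $h/80$ vertices of $H$ are leaves in at least $k/80$ trees. Remove them from $H$, and add the vertices outside $H$ that were not good. The new set has size at most $79h/80+3n/k\le0.99h$.

Starting from $H=V$, we reach $|H|=O(n/k)$ after $O(\ell)$ rounds. A vertex outside the current $H$ has been good in every pass since it last left $H$. It is therefore a leaf in at least $k/80-O(\ell^5)\ge k/100$ trees. So the hypothesis of a pass holds throughout, including in the two passes below.

### 3.3 The last two passes

Run one more flattening pass, and add its non-good vertices to $H$. Now $F_i$ has $O(n/k)$ components, so $T_i$ has $O(n/k)$ edges outside $F_i$. Let $D_i$ be the set of their ends. By (F), the set $I_i$ of internal vertices of $T_i$ lies in $Q_i\cup D_i$. In particular $|I_i|=O(n\ell^4/k)$.

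Run a final pass with $p=8000\ln\ell/k$, and denote its samples by $A_i',C_i'$. The set $W_i=I_i\cup C_i'\cup A_i'$ induces a subtree of $K_i$, and the other vertices of $K_i$ are leaves attached to it.

By (2), a vertex is missed with probability at most $\ell^{-4}$, independently of whether it lies in $A_i'$. So $W_i$ contains $O(n/k)$ missed vertices in expectation. Condition on this number being at most four times that bound, and on $|A_i'|\le4pn$.

Apply Lemma 3(i) to the subtree on $W_i$, with $A=A_i'$ and with $B$ its vertices that are missed or in $H^+$. The new subtree has diameter $O(n/k)$ and $O(n\ln\ell/k)$ internal vertices. All vertices outside $W_i$ end up as leaves attached to $W_i$, so these internal vertices form a spine. This proves (Q1).

The internal vertices of the final tree lie in $Q_i\cup A_i'\cup C_i'\cup D_i$. All but $2n/k$ vertices lie in $Q_i\cup A_i'\cup C_i'$ for at most $6\ell^4$ indices, and $\sum_i|D_i|=O(n)$. This proves (Q2). ∎

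## 4. Proof of Theorem 1(a)

Let $\delta\le3k$, and start with the packing of Proposition 6. Put $\eta=\ell^{-1/2}$ and $L=\lceil\ell/\sqrt{\ln\ell}\rceil$.

Each vertex draws $L$ indices uniformly and independently. Let $B_j$ be the set of vertices that draw $j$. By (1), $|B_j|\le\varepsilon n\ell/k$ for all $j$, except with negligible probability.

Let $K_j$ be the subtree of $T_j$ on its internal vertices and $B_j$. It will never change. Let $S_j^+$ consist of $S_j$, $B_j$ and the parents of the vertices of $B_j\setminus S_j$. Every vertex of $K_j$ outside $S_j$ has its parent in $S_j^+$, and
$$|S_j^+|\le(2\varepsilon+o(1))n\ell/k.$$

Let $J_v=\{j:v\notin K_j\}$, and let $X_v$ be the set of parents of $v$ in the trees indexed by $J_v$. We shall only permute these parents among these trees. Call $v$ *flexible* if every nonempty $X\subseteq X_v$ with $|X|\le(1-\varepsilon)k$ meets $B_j$ for more than $|X|$ indices $j\in J_v$.

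Suppose that $v$ is internal in at most $\eta k$ trees, and condition on its own draws. Then $k-|J_v|\le2\eta k$. The probability of a violation with $|X|=y$ is at most
$$\binom ky^2\,(y/k+2\eta)^{Ly}.$$
For $y\le\eta k$ this is at most $(k^2(3\eta)^L)^y=k^{-\omega(y)}$. For $\eta k<y\le(1-\varepsilon)k$ it is at most $((e/\eta)^2(1-\varepsilon/2)^L)^y\le2^{-y}$. The sum over $y$ is negligible. By (Q2), we may fix draws for which only $O(n\sqrt\ell/k)$ vertices are not flexible.

We now process $i=1,\dots,k$ in turn.

**Available parents.** For $v\notin K_i$, form a digraph on $J_v$ with an arc $j\to j'$ whenever the current parent of $v$ in $T_j$ lies in $B_{j'}$. Let $Y$ be the set of indices reachable from $i$, including $i$. Let $U_v$ be the set of current parents of $v$ in these trees. Then $|U_v|=|Y|$, and every $j\in J_v$ with $B_j\cap U_v\neq\emptyset$ lies in $Y$. Hence $|U_v|>(1-\varepsilon)k$ if $v$ is flexible.

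Any $u\in U_v$ can be made the parent of $v$ in $T_i$. Take a directed path from $i$ to the index of the tree containing $vu$. Each index on the path passes its edge at $v$ to the next one, and $i$ receives $vu$.

In every other affected tree $T_j$, the new parent of $v$ lies in $B_j$. So $T_j$ remains a spanning tree, no distance to $K_j$ increases, and no vertex outside $B_j$ gains a child. In particular, when $i$ is reached, all vertices outside $K_i$ have their parents in $K_i$.

**Choosing parents.** Take an $(\varepsilon\ell/k)$-sample $A'$ and an independent $\ell/((1-\varepsilon)k)$-sample $A$. For each $v\notin K_i$ apply the first rule that fits.

1. If $v\notin A'$ and $U_v\cap A'\ne\emptyset$, give $v$ a parent in $A'$.
2. If $v\notin A\cup A'$ and $U_v\cap A\ne\emptyset$, give $v$ a parent in $A$.
3. Otherwise $v$ keeps its parent and is called *stuck*.

Vertices of $A'$ lie in $K_i$ or are stuck, and vertices of $A$ never use rule 2. So every vertex reaches $K_i$ in at most three steps. The new $T_i$ is therefore a spanning tree of diameter $O(n/k)=O(n/\delta)$.

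Each of its internal vertices lies in $S_i^+\cup A\cup A'$ or is the parent of a stuck vertex. A flexible vertex is stuck with probability at most
$$\frac{\varepsilon\ell}{k}+\frac{\ell}{(1-\varepsilon)k}\,k^{-\varepsilon(1-\varepsilon)}+\frac1k=(\varepsilon+o(1))\frac\ell k .$$
Thus $|S_i^+|+|A|+|A'|$ plus the number of stuck vertices has expectation at most $(1+O(\varepsilon))n\ell/k$. Fix samples for which it is at most $1+\varepsilon$ times this bound. Later steps create internal vertices of $T_i$ only inside $B_i\subseteq S_i^+$ and increase no distance to $K_i$, so both bounds persist. ∎

## 5. Proof of Theorem 1(b)

Now $\ell=\ln\delta$ and $\delta\ge(2+\varepsilon)k$. In Section 4 each vertex chose its parent among about $k$ neighbours. Spare edges will let it choose among about $\delta$.

### 5.1 Spare edges

**Lemma 7.** The graph $G$ has a $k$-packing satisfying the bounds in (Q1) with $\delta$ in place of $k$. Moreover, all but $O_\varepsilon(n/\delta)$ vertices $v$ have a set $\Sigma_v$ of $s=\lceil\varepsilon\delta/20\rceil$ incident edges outside the packing, and these sets are pairwise disjoint.

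*Proof.* By the matroid union theorem, the maximum size of a union of $t$ forests is the minimum of $e(\mathcal P)+t(n-|\mathcal P|)$ over vertex partitions $\mathcal P$. Here $e(\mathcal P)$ counts crossing edges.

Take a minimizing partition, with $q$ parts. Equality forces each part to have a $t$-packing, possibly of one-vertex trees. Comparison with the trivial partition gives $e(\mathcal P)\le tq$. For every part, its size plus the number of edges leaving it is at least $\delta$. Summing over the parts gives
$$q\le n/(\delta-2t).$$

As in [8, Lemma 6.1], $k$-packings of the parts can be *linked* into a $k$-packing of $G$. The $i$th trees of the parts are joined by $q-1$ crossing edges from the $i$th tree of a fixed $k$-packing of $G$.

If $k\ge\delta/4$, take $t=k+s$, so that $q\le5n/(\varepsilon\delta)$. Link $k$ trees from each part, and then apply Proposition 6.

If $k<\delta/4$, take $t=\lceil\delta/4\rceil+s$, so that $q\le3n/\delta$. Apply Proposition 6 to $\lceil\delta/4\rceil$ trees in each non-singleton part, keep $k$ of them, and link. To obtain a spine, take the local spines, the linking edges, and the paths of length at most two from their ends to the local spines, and discard any leaves of the tree. The bounds in (Q1) add over the parts, with an extra $O(q)$.

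In both cases $s$ trees in each part remain unused. Root them at a common vertex of the part, and let $\Sigma_v$ consist of the parent edges of $v$. ∎

Put $\Sigma_v=\emptyset$ at the exceptional vertices. Let $O_v$ consist of $\Sigma_v$ and the edges by which $v$ is a leaf in the packing. The sets $O_v$ are pairwise disjoint, and $|O_v|\le k+s\le\delta$. Fix a set $E_v\supseteq O_v$ of exactly $\delta$ edges at $v$.

### 5.2 Random preparation

Independently put each edge of $\Sigma_v$ in $P_v$ with probability $\varepsilon$, in $P_v'$ with probability $\varepsilon$, and otherwise in neither. Edges in these sets are *protected*.

Call $v$ *typical* if $|P_v|$ and $|P_v'|$ lie in $[\varepsilon s/2,\,2\varepsilon s]$ and $E_v$ contains at most $3\varepsilon\delta$ protected edges. Fix an outcome in which only $O_\varepsilon(n/\delta)$ vertices are not typical, and at most $n/\delta^2$ violate the last condition.

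Put
$$\beta=\varepsilon^2/40,\qquad p=\varepsilon\ell/\delta,\qquad \theta=\beta\varepsilon\ell/2,\qquad b=\lceil\delta/\ell^3\rceil .$$
Typical vertices have $|P_v|,|P_v'|\ge\beta\delta$.

For each $j$ take an $(\ell^4/\delta)$-sample $C_j$ and a $p$-sample $B_j$, all independently. An index $j$ is *poor* at a typical $v$ if fewer than $\theta$ edges of $P_v$ end in $B_j$, and *rich* otherwise. It is poor with probability at most $\delta^{-c}$, where $c=\beta\varepsilon/8$.

Condition each $B_j$ on $|B_j|\le4pn$ and on $j$ being poor at no more than $4n\delta^{-c}$ vertices. This event has probability at least $1/2$. The sets remain independent, and the probability of an event involving $y$ of them grows by a factor of at most $2^y$.

A typical vertex $v$ is *good* if the following hold.

- **(G1)** It lies in at most $2\ell^4$ sets $C_j$, and at most $b$ indices are poor at $v$.
- **(G2)** Any $b$ or fewer indices can be given distinct edges of $P_v'$, the edge for $j$ ending in $C_j$.
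- **(G3)** Any set $J$ of rich indices can be given distinct edges of $X$, the edge for $j$ ending in $B_j$, whenever $P_v\subseteq X\subseteq E_v$ and $|X|\ge|J|+s/2$. If $|J|\le b$, then $X=P_v$ suffices.

Each condition fails with negligible probability. For (G1), use Chernoff's bound and (1). For (G2), use Lemma 4 and Hall's theorem. For (G3), put $\gamma=\ell^{-1/3}$ and consider a Hall violator $Y\subseteq J$ of size $y$.

If $y\le\gamma\delta$, then some $y$ edges of $P_v$ have at least $\theta y$ incidences with the sets $B_j$, $j\in Y$. By (1), the probability that such a configuration exists is at most
$$\Bigl[\,2\Bigl(\frac{e\delta}{y}\Bigr)^2\Bigl(\frac{2ey}{\beta\delta}\Bigr)^{\theta}\,\Bigr]^y\le(y/\delta)^{\theta y/2}=\delta^{-\omega(y)} .$$
This also covers the case $|J|\le b$.

If $y>\gamma\delta$, then at least $s/2$ edges of $E_v$ end outside $\bigcup_{j\in Y}B_j$. The probability that such a configuration exists is at most
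$$2^k\,4^\delta\, e^{-p\gamma\delta s/2}=e^{-\omega(\delta)}. \tag{3}$$

Fix an outcome with $O_\varepsilon(n/\delta)$ vertices that are not good, and with $|C_j|\le2n\ell^4/\delta$ for all $j$.

Let $K_j$ be the subtree of $T_j$ on its internal vertices, $B_j$ and the non-good vertices. *Freeze* the edges of $T_j$ with both ends in $V(K_j)\cup C_j$. In total, $O_\varepsilon(kn\ell^4/\delta)$ edges are frozen.

A *demand* is a pair $(v,j)$ with $v\notin K_j$. It is rich or poor according to the status of $j$ at $v$. We shall assign distinct unfrozen edges to all demands, the edge for $(v,j)$ being incident with $v$.

### 5.3 Poor demands

For an index $i$ and a vertex $x$, consider the edges $vx\in E_v$ for which $(v,i)$ is a poor demand. Suppose that $w_i(x)$ of them lie in $E_x$. Split all these edges into $a_i(x)=1+\lfloor w_i(x)/b\rfloor$ *bundles*, possibly empty, each containing at most $b$ edges of $E_x$. Then
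$$a_i(x)\le1+\ell^3,\qquad \sum_x a_i(x)\le(1+o(1))n,\qquad \sum_i a_i(x)\le2\delta. \tag{4}$$
The second bound uses $\sum_xw_i(x)\le4n\delta^{1-c}$. The third uses $\sum_iw_i(x)\le b\delta$, which follows from (G1).

Put $\rho=\ell/((1-4\varepsilon)\delta)$ and perform steps $i=1,\dots,k$. In step $i$, a vertex is *retired* if it belongs to $\lceil\ell^2\rceil$ of the sets $A_1,\dots,A_{i-1}$. An edge $vx\in E_v$ is *open* for $v$ if it is not protected, frozen or already assigned, and $x$ is not retired.

Every unretired vertex independently selects at most one of its bundles for $i$, each with probability $\rho$. Let $A_i$ be the set of vertices that select one. A poor demand $(v,i)$ with $v\notin A_i$ takes an open edge $vx$ in the bundle selected by $x$, if there is one. These edges are distinct because $v\notin A_i$ and $x\in A_i$.

Over all steps, at most $b$ edges of $E_x$ are assigned to demands of $x$, and at most $b\lceil\ell^2\rceil$ to other demands. Thus
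$$\text{only } O(\delta/\ell)\text{ edges of each }E_x\text{ are assigned in these steps.} \tag{5}$$

Let $Z$ be the current set of vertices $v$ for which an edge of $E_v$ ends at a retired vertex. We bound the expected number of poor demands $(v,i)$ with $v\notin Z$ that step $i$ leaves unserved.

- If $E_v$ has at most $\varepsilon\delta/2$ frozen edges, then $v$ has at least $(1-4\varepsilon)\delta$ open edges. None is selected with probability at most $1/\delta$.
- Only $O_\varepsilon(n\ell^4/\delta)$ vertices have more frozen edges. Each relevant one still has $s/2$ open edges in $\Sigma_v$. None is selected with probability at most $\delta^{-\varepsilon/40}$.
- The expected number of poor demands $(v,i)$ with $v\in A_i$ is at most $4n\delta^{-c}\rho(1+\ell^3)$.

The total is at most $(1+o(1))n/\delta$. Condition step $i$ on leaving at most $5n/\delta$ such demands and on $|A_i|\le(1+\varepsilon)\rho n$. By Markov's inequality, Chernoff's bound and (4), this event has probability at least $1/2$.

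Hence $x\in A_i$ has conditional probability at most $2\rho a_i(x)$. By (4) these numbers sum to $O(\ell)$ over $i$, so by (1) a given vertex retires with negligible probability. Fix an outcome in which finally $|Z|\le n/\delta$.

Each index now has at most $6n/\delta$ unserved poor demands. Serve all of them using (G2). Let $C_i^*\subseteq C_i$ be the set of ends of the edges so used for index $i$. Then $|C_i^*|\le6n/\delta$.

### 5.4 Rich demands and the new trees

Let $J$ index the rich demands at a good vertex $v$. Let $X$ be the set of unfrozen, unassigned edges of $O_v\setminus P_v'$. It contains $P_v$. For $j\in J$, the leaf edge of $v$ in $T_j$ is unfrozen unless $v\in C_j$. So by (G1) and (5),
$$|X|\ge|J|-2\ell^4+(1-2\varepsilon)s-O(\delta/\ell)\ge|J|+s/2 .$$
Serve these demands using (G3). Different vertices do not conflict, since the sets $O_v$ are disjoint.

Let $T_i'$ consist of the subtree of $T_i$ on $V(K_i)\cup C_i^*$ together with, for every other vertex $v$, the edge assigned to $(v,i)$. Such an edge ends in $B_i\cup C_i^*\cup A_i$, and it ends in $B_i\cup C_i^*$ if $v\in A_i$. So every vertex reaches the subtree in at most two steps.

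Therefore $T_i'$ is a spanning tree of diameter $O(n/\delta)$, and all its vertices are within distance four of $S_i$. The subtrees use only frozen edges, so the new trees are edge-disjoint.

An internal vertex of $T_i'$ either lies in $S_i\cup A_i\cup B_i\cup C_i^*$, or is the parent in $T_i$ of a non-good vertex or of a vertex in $B_i\cup C_i^*$. Their number is at most
$$|S_i|+|A_i|+2|B_i|+O_\varepsilon(n/\delta)\le(1+O(\varepsilon))\,n\ell/\delta. \qquad ∎$$

## 6. Proof of Theorem 1(c)

Since $k\le\delta/\ell^5\le b$, we may take $X=P_v$ in Section 5.4. Every edge of the new packing is then protected, frozen or counted in (5). There are only $o(n)$ frozen edges. Hence the graph $G'$ of unused edges satisfies
$$\sum_{v\in W}\deg_{G'}(v)\ge(1-4\varepsilon)\delta|W|-\varepsilon n\qquad\text{for all }W\subseteq V, \tag{6}$$
even after a further $o(n)$ edges are deleted from it.

For $i=1,\dots,k$ apply the classical argument of [5] in the connected graph $\Gamma=G'\cup T_i'$. Start with a one-vertex set $W$, and add a vertex at distance exactly three from $W$ for as long as one exists. The neighbourhoods of the vertices of $W$ are disjoint, so (6) gives $|W|\le(1+O(\varepsilon))n/\delta$. The set $W$ lies in a tree $K\subseteq\Gamma$ with at most $3|W|-2$ vertices, and every vertex is within distance two of $K$.

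Extend $K$ along a breadth-first forest until it contains all vertices of $S_i$. This adds at most $2|S_i|$ vertices. Attach every remaining vertex by its edge of $T_i'$ towards $S_i$.

In the resulting spanning tree all vertices are within distance six of $K$, so its diameter is at most $3|W|+9$. It uses at most $3|W|+2|S_i|=O(n\ln\ell/\delta)$ edges of $G'$, and has at most that many new internal vertices. Replace $T_i'$ by this tree and delete these edges from $G'$. Over all $i$ only $o(n)$ edges are deleted, so (6) stays valid. ∎

## 7. Running time

The initial packing, and the partition and forests of Lemma 7, can be computed in time $\tilde O(n^3)$ [9, Theorem 5.2]. The other steps cost the following.

- **Section 3.** There are $O(\ell)$ passes. Flattening and switching take $O(n^2)$ time per tree, and the final trade takes $\tilde O((n/k)^3)$ per tree. Each matching problem has $\tilde O(k)$ edges and takes $\tilde O(k^2)$ time.
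- **Section 4.** Each digraph has $\tilde O(k)$ arcs, and each tree needs $O(1/\varepsilon)$ samples in expectation. The total is $\tilde O(nk^2)$.
- **Section 5.** Each trial of a step takes $O(n\delta)$ time. The matching problems have $\tilde O(\delta)$ edges in expectation. The total is $\tilde O(n\delta^2)$.
- **Section 6.** There are $O(kn/\delta)=O(n)$ breadth-first searches.

It remains to handle (E1), (E2), (G2) and (G3), which quantify over exponentially many sets. We proved each by a union bound over families of possible violations. For each set size $y$ there is a family with at most $M=e^{2y\ell}$ members, and (3) concerns a family with at most $M=4^\delta$ members. Each family has total probability $M^{-\omega(1)}$.

The algorithm searches the families with $M\le n^{1/10}$ exhaustively, in total time $O(n^2)$. With probability $1-O(1/n)$, no vertex has a violation in any other family. Flexibility in Section 4 need not be tested.

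Finally, the conclusions of Proposition 6 and Theorem 1 can be checked directly. A run that fails or exceeds its time bound is restarted. The expected time is $\tilde O(n^3)$. ∎

## 8. Proof of Theorem 2

**Lemma 8.** Let $V_0,\dots,V_q$ partition the vertices of a graph. Suppose that each part is a single vertex or has a $k$-packing, and that each $V_j$ with $j\ge1$ sends exactly $k$ edges to earlier parts. Then the graph has a $k$-packing. In every $k$-packing, each tree uses exactly one of these $k$ edges for each $j$, and induces a spanning tree on $V_0$.

*Proof.* For existence, give one of the $k$ edges to each tree. Conversely, every tree uses at least one of the $k$ edges leaving $V_q$, hence exactly one. Deleting $V_q$ therefore leaves a $k$-packing of the rest, and induction applies. ∎

We use the standard fact that a clique on at least $2k$ vertices has a $k$-packing. The next lemma is a special case of results of Bollobás, Janson and Riordan [3].

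**Lemma 9.** For large $d$ there are a prime $M\in[d\ln d,\,2d\ln d]$ and a $d$-element set $S\subseteq\mathbb Z_M$ such that $A+S=\mathbb Z_M$ implies $|A|>(1-2\varepsilon)M\ln d/d$.

*Proof.* Take any prime $M$ in this range. Put $a=\lfloor(1-2\varepsilon)M\ln d/d\rfloor=O(\ln^2d)$, and let $S$ be a $p$-sample of $\mathbb Z_M$ with $p=(1+\varepsilon)d/M$.

For a fixed $a$-element set $A$, there are at least $M/a^2$ pairwise disjoint translates $x-A$. Each avoids $S$ with probability $(1-p)^a\ge d^{-1+\varepsilon}$. So $A+S=\mathbb Z_M$ has probability at most $\exp(-d^\varepsilon/a^2)$. There are only $\exp(O(\ln^3d))$ choices of $A$, and $|S|\ge d$ with high probability. Pass to a $d$-element subset of $S$. ∎

**(i)** Apply Lemma 9 with $d=k$. Take copies $L_0,\dots,L_m$ of $\mathbb Z_M$, where $m\ge k^2$. Make $L_0$ a clique, and add one vertex adjacent to $\delta$ of its vertices. For $i\ge1$, join $x\in L_i$ to the set $x-S$ in $L_{i-1}$. Join each vertex of $L_m$ by $k$ edges to its own copy of $K_{2k+1}$.

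The minimum degree is $\delta$, and $n=(m+2k+2)M+1$. Apply Lemma 8. The first part is $L_0$ with the extra vertex; then come the single vertices of $L_1,\dots,L_m$ in order; then the pendant cliques.

In every tree of every $k$-packing, each vertex of $L_i$ has a neighbour in $L_{i-1}$. For $i\ge2$ these neighbours are internal, and they form a set $A$ with $A+S=\mathbb Z_M$. So the number of internal vertices is at least
$$(m-1)(1-2\varepsilon)\frac{M\ln k}{k}=(1-2\varepsilon-o(1))\frac{n\ln k}{k}.$$

**(ii)** Apply Lemma 9 with $d=\delta$, and take only the bipartite graph between two layers. It is the union of $\delta$ perfect matchings. Any two of them form a Hamilton cycle, because $M$ is prime. So the graph has a $\lfloor\delta/2\rfloor$-packing.

No spanning tree is a star, so in each one every vertex has an internal neighbour. By Lemma 9, each side contains at least $(1-2\varepsilon)M\ln\delta/\delta$ internal vertices.

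**(iii)** First let $k=o(d)$. Replace the vertices of a path by cliques of sizes $k,d,k$, repeated $q$ times, and its edges by complete bipartite graphs. Starting from a clique of size $d$, the other vertices can be added one at a time, each with at least $k$ earlier neighbours. So there is a $k$-packing. The minimum degree is $(1+o(1))d$ and the diameter is $3q-1=(3-o(1))n/\delta$ as $q\to\infty$.

For the second assertion, take $q$ cliques of size $2k$, the $j$th split into halves $Q_j^-$ and $Q_j^+$. Add sets $X_j^-$ and $X_j^+$ of $\lceil\sqrt k\rceil$ vertices each. Join $X_j^\pm$ completely to $Q_j^\pm$, and $X_j^+$ completely to $X_{j+1}^-$. The resulting graph $G_0$ has diameter at least $4q-1$. It has a $k$-packing, since each clique with its two added sets has one, and consecutive such blocks are joined by at least $k$ edges.

Let $L_0$ be the union of the sets $X_j^\pm$. For $1\le i\le m=\lceil\ln k/\varepsilon\rceil$, add a layer $L_i$ of $\lceil(1-\varepsilon)^i|L_0|\rceil$ vertices. Choose $q$ so large that $|L_m|\ge k$. Join each vertex of $L_i$ to $k$ vertices of $L_{i-1}$, spreading the edges evenly, so that each vertex of $L_{i-1}$ receives at least $(1-2\varepsilon)k$ of them. Attach pendant cliques to $L_m$ as in (i).

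We have added $O(|L_0|/\varepsilon)=o(kq)$ vertices. Thus $n=(2+o(1))kq$ and $(2-2\varepsilon)k\le\delta\le2k$. By Lemma 8 with $V_0=V(G_0)$, a $k$-packing exists, and every tree of every $k$-packing induces a spanning tree of $G_0$. Its diameter is therefore at least $4q-1\ge(4-5\varepsilon)n/\delta$. ∎
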